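# Optimal impulse-induced oscillation death in starlike and arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of nodes at which the impulse of the driving pulses must be decreased to stabilize the rest state of a network of damped kicked rotators is bounded over all topologies, couplings, and pulse widths. When the isolated rotator is subharmonically unstable and its damping exceeds an explicit value, this number is proved to be at least a fixed fraction of the network, whatever the degrees of the control nodes. For the chaotic parameter values used in earlier simulations, the optimal fraction is shown to lie between 1/49 and 1/48. In particular, the largest network that one node can stabilize has exactly 48 rotators. This optimum is attained by a star controlled at a leaf, whereas control at the hub fails in every star with 36 or more rotators. The proofs use a time-reflected quadratic form from which the network's connectivity drops out.

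## I. INTRODUCTION

A basic question in the control of complex networks is how many nodes must be acted upon, and which ones [1,2]. Chacón, Palmero, and Cuevas-Maraver [3] addressed it for starlike networks of chaotic damped kicked rotators (DKRs). They found numerically that decreasing the impulse of the pulses on a few nodes can lead to periodic states or to oscillation death (OD). With one control leaf, the coupling interval of OD shrank with the number of rotators $N$, following a linear fit that vanishes at $N\approx19$. From simulations at $N=10$ they ranked the hub as the best control node, and they suggested that the scenario could extend to scale-free networks. Their analytical estimates concern an isolated rotator.

Later work has treated localized excitations in interdependent stars [4] and in starlike and scale-free networks [5], using approximate analytical methods and simulations. Impurities and heterogeneity are also known to stabilize parametrically driven arrays [6,7]. For autonomous oscillators, the analogous problem is the aging transition [8], in which low-degree nodes can be decisive [9] (see Ref. [10] for a review). To our knowledge, no earlier work proves that local impulse control stabilizes a network of DKRs, or bounds what it can achieve on an arbitrary network.

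Here we do both. The model is

$$
\ddot x_i+\delta\dot x_i+p(t;m_i)\sin x_i=\sum_{j=1}^N\lambda_{ij}\sin(x_j-x_i),\qquad
p(t;m)=\operatorname{cn}^2\!\left[\frac{2K(m)t}{T};m\right],\tag{1}
$$

where $\delta>0$ and the $\lambda_{ij}=\lambda_{ji}$ are arbitrary real numbers. In a star, $\lambda_{ij}=\lambda$ on the $N-1$ hub–leaf links and $\lambda_{ij}=0$ otherwise. The $M$ control nodes have arbitrary, possibly different, shape parameters $m_i\in[0,1]$. The others have $m_i=0$, i.e., $p=\cos^2(\pi t/T)$. The impulse tends to zero as $m\to1$, and we set $p(t;1)=0$.

Throughout, OD means asymptotic stability of the equilibrium $x_i=\dot x_i=0$. Our first result holds for general parameters.

**(A)** *Let $\delta>T/(16\pi)$, and let the equilibrium of the isolated DKR with $m=0$ have a Floquet multiplier less than $-1$. There is a number $f(\delta,T)>0$ such that the equilibrium of every network (1) with $M<fN$ is unstable.*

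The remaining results concern $\delta=0.2$ and $T=5.52$, the values used in all the network simulations of Ref. [3].

**(B)** *The equilibrium of every network (1) with $N\ge49M$ is unstable.*

**(C)** *For every $M\ge1$, the star with $N=48M$, $\lambda=0.31$, and $M$ control leaves exhibits OD whenever their shape parameters are sufficiently close to 1.*

**(D)** *If only the hub of a star is controlled, the equilibrium is unstable for all $\lambda\ge0$ and all $m_H\in[0,1]$ when $N\ge36$. For $m_H=1$ it is already unstable when $N\ge24$.*

Several classical ideas enter the proofs: time-reflected pairings for dissipative systems [11], saddle-point reduction [12], Krein-type identities for Floquet solutions [13], and the Manley–Rowe relations [14]. No harmonics are neglected. All decimal constants follow from the displayed formulas by elementary arithmetic.

The paper is organized as follows. Section II defines a quadratic form for an isolated rotator and bounds it from below. Section III turns these bounds into an instability criterion for networks and proves (A)–(D). Section IV discusses the physical mechanism and the scope of the results.

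## II. ANALYSIS OF ISOLATED ROTATORS

### A. Time-reflected quadratic form

Let $\nu=\pi/T$ and $\gamma=\delta\nu$. Consider $\ddot x+\delta\dot x+p(t)x=0$, where $p=\sum_jp_je^{2\mathrm ij\nu t}$ is real, even, and bounded. It has the multiplier $-e^{\sigma T}$, with $\sigma$ real, exactly when

$$
\mathcal L_\sigma X\equiv\ddot X+(\delta+2\sigma)\dot X+(\sigma^2+\delta\sigma+p)X=0\tag{2}
$$

has a nonzero antiperiodic solution, $X(t+T)=-X(t)$. We expand

$$
X=\sum_k\left[v_k(\cos k\nu t+\sin k\nu t)+u_k(\cos k\nu t-\sin k\nu t)\right].
$$

Unless stated otherwise, $k$ and $l$ are positive odd integers, and $\langle\cdot\rangle$ is the average over a period. Thus $\langle X^2\rangle=\sum_k(u_k^2+v_k^2)$.

Since $p$ is even, the pairing $\langle\tilde X(-t)\,\mathcal L_\sigma X(t)\rangle$ is symmetric in spite of the damping. Its quadratic form is

$$
F^\sigma=F+2\sigma\nu\sum_kk(v_k^2-u_k^2)+2(\sigma^2+\delta\sigma)\sum_ku_kv_k,\tag{3}
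$$

$$
F=\sum_k\left[\gamma k(v_k^2-u_k^2)-2k^2\nu^2u_kv_k\right]
+\sum_{k,l}\left[p_{(k+l)/2}(v_kv_l+u_ku_l)+2p_{(k-l)/2}u_kv_l\right].\tag{4}
$$

Adding a constant $\lambda$ to $p$ adds $2\lambda\sum_ku_kv_k$ to $F$. This term vanishes on the space $\mathcal V_z$ of finite sums with

$$
u_1=zv_3,\qquad u_3=-zv_1,\qquad u_k=0\quad(k\ge5),
$$

where $|z|\le1/2$. We shall need lower bounds for $F$ on translates of $\mathcal V_z$.

Numerical constants always refer to $\delta=0.2$ and $T=5.52$, for which

$$
\nu=0.5691291,\qquad \nu^2=0.3239079,\qquad \gamma=0.1138258,
$$

$$
v_*\equiv\nu^2/\gamma=2.845646,\qquad C\equiv\gamma+\nu^4/\gamma=1.035553 .
$$

The translate used for (B) has arbitrary $v_k$ and

$$
u_1=1+zv_3,\quad u_3=z(v_*-v_1),\quad u_5=0.003,\quad u_k=0\ \ (k\ge7),\quad z=0.028.\tag{5}
$$

### B. Trigonometric pulses

For $p=\cos^2\nu t+\lambda$, Eq. (4) becomes

$$
F=\tfrac14(u_1^2+v_1^2)+\sum_k\left\{\gamma k(v_k^2-u_k^2)+2v_k\left[(\tfrac12+\lambda-k^2\nu^2)u_k+\tfrac14(u_{k-2}+u_{k+2})\right]\right\},\tag{6}
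$$

with $u_{-1}=0$. On the family (5), with $\lambda=0$, this is

$$
\begin{aligned}
F={}&0.1340012+2(0.1967734v_1+0.0621267v_3-0.0028736v_5+0.00075v_7)\\
&+0.3495581v_1^2+0.3555843v_3^2+2v_1(0.0725554v_3-0.007v_5)+\gamma\sum_{k\ge5}kv_k^2 .
\end{aligned}
$$

Minimizing over $v_3,v_5,\dots$ leaves $0.123131+2(0.184061)v_1+0.334667v_1^2$, whose minimum is $0.02190$ to five decimals. Hence

$$
F\ge0.02189\quad\text{on the family (5), for }m=0.\tag{7}
$$

For (D) we use the translate of $\mathcal V_0$ with $u=u^\circ\equiv(1,\,0.094,\,0.003,\,0,\dots)$. The minimum of Eq. (6) over $v$ is then

$$
r(\lambda)=0.133151-\frac{(0.199592+\lambda)^2}{\gamma+1/4}-\frac{(0.023724+0.094\lambda)^2}{3\gamma}-\frac{(0.000707+0.003\lambda)^2}{5\gamma}.
$$

This function decreases for $\lambda\ge0$, and

$$
r(0)>0.022,\qquad r(0.0188)>10^{-4}.\tag{8}
$$

### C. Reshaped pulses

We next bound $F$ uniformly in $m$. For $0<m<1$ and $j\ge1$ one has [15]

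$$
p_j=\frac{\pi^2}{mK^2(m)}\,\frac{jq^j}{1-q^{2j}}=\frac{\pi^2}{mK^2(m)}\sum_{s=1,3,\dots}jq^{sj},
$$

where $q$ is the nome. These coefficients decrease with $j$, and $p_0\ge p_1$ because $p\ge0$. The values $p(0)=1$ and $p(T/2)=0$ give

$$
p_1+p_3+\dots=\tfrac14,\qquad p_0+2(p_2+p_4+\dots)=\tfrac12 .
$$

Therefore $p_1\le1/4$, $p_2\le1/6$, and $p_0=2(p_1-p_2+p_3-\dots)\le2p_1$. These three inequalities also hold for $m=0$ and $m=1$.

The double sum in Eq. (4) equals $H+2\sum_{k,l}E_{kl}v_ku_l$, where $V=u+v$ and

$$
H=\sum_{k,l}p_{(k+l)/2}V_kV_l,\qquad
E_{kl}=p_{(k-l)/2}-p_{(k+l)/2}=2\langle p\sin k\nu t\,\sin l\nu t\rangle\ge0 .
$$

Put $f_s=\sum_kV_kq^{sk/2}$ and $\tilde f_s=\sum_k(k-1)V_kq^{sk/2}$. Then $H=\frac{\pi^2}{mK^2}\sum_sf_s(f_s+\tilde f_s)$, and

$$
f_s(f_s+\tilde f_s)\ge-\tfrac14\tilde f_s^{\,2}\ge-\tfrac14\Big(\sum_{k\ge3}kq^{sk}\Big)\Big(\sum_{k\ge3}kV_k^2\Big).
$$

Summation over $s$ produces $p_3+p_5+\dots=\frac14-p_1$, so that

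$$
H\ge-\eta\sum_{k\ge3}kV_k^2,\qquad \eta\equiv\frac1{16}-\frac{p_1}4 .\tag{9}
$$

For $m=0$ and $m=1$ this inequality is immediate. With $W_k\equiv\sum_lE_{kl}u_l$ we obtain, for all $\delta$, $T$, and $m$,

$$
\begin{aligned}
F\ge{}&\gamma v_1^2+2v_1(W_1-\nu^2u_1)-\gamma u_1^2-(\gamma+\eta)\sum_{k\ge3}ku_k^2\\
&+\sum_{k\ge3}\left\{(\gamma-\eta)kv_k^2+2v_k\left[W_k-(k^2\nu^2+k\eta)u_k\right]\right\}.
\end{aligned}\tag{10}
$$

We now show that Eq. (10) implies

$$
F\ge-1.05\quad\text{on the family (5), for every }m\in[0,1].\tag{11}
$$

Define

$$
d=E_{11}=p_0-p_1\le p_1,\qquad \Delta=\min(d,p_1/3)\le\tfrac1{12},\qquad \ell=\sqrt{p_1\Delta},
$$

so that $d\le\sqrt3\,\ell\le p_1$. Since $|\sin k\nu t|\le k|\sin\nu t|$, one has $E_{kl}\le kld$. Together with $E_{kl}\le p_{(k-l)/2}$, this gives $E_{kl}\le kl\Delta$ for $k\ge3$.

The telescoping sums $\sum_{k\ge3}E_{kl}$ are at most $p_1$, $4p_1$, and $6p_1$ for $l=1,3,5$, respectively. In the norm $|w|_*^2=\sum_{k\ge3}w_k^2/k$, the columns of $E$ therefore obey

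$$
|E_{\cdot1}|_*\le\ell,\qquad |E_{\cdot3}|_*\le\sqrt{12}\,\ell,\qquad |E_{\cdot5}|_*\le\sqrt{30}\,\ell .
$$

Substitute Eq. (5) into Eq. (10) and write $y=v_1-v_*$. The dependence of $u_1$ on $v_3$ creates, among others, the terms $2zv_3\sum_{k\ge3}E_{k1}v_k-\gamma z^2v_3^2$. Their sum is at least $-\frac13(2zp_1+\gamma z^2)\sum_{k\ge3}kv_k^2$. The coefficient of $\sum_{k\ge3}kv_k^2$ thus remains at least

$$
\mu=0.0512+0.23p_1,\qquad\text{and}\qquad \ell^2/\mu\le2.3\Delta .
$$

Completing the squares in $v_3,v_5,\dots$ yields

$$
F\ge-1.0356+0.1134y^2+2(v_*+y)(d+u_5E_{15}-zyE_{13})-|w|_*^2/\mu,\tag{12}
$$

where, with $\mathbf e_k$ the coordinate vectors,

$$
\begin{aligned}
w&=w^0-zyE_{\cdot3}+(\beta y-zC)\,\mathbf e_3-(25\nu^2+5\eta)u_5\,\mathbf e_5,\\
w^0&=E_{\cdot1}+u_5E_{\cdot5}+zdv_*\,\mathbf e_3,\qquad \beta=z(8\nu^2+3\eta+d).
\end{aligned}
$$

Here $|w^0|_*\le1.097\ell$, $z|E_{\cdot3}|_*\le0.097\ell$, $\beta\le0.0796$, $zC\le0.029$, and $(25\nu^2+5\eta)u_5\le0.0253$. We shall use the fact that $|w^+-w^-|_*^2\le|w^+|_*^2+|w^-|_*^2$ for vectors $w^\pm$ with nonnegative entries.

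For $y\le0$, grouping the terms of $w$ by sign gives

$$
|w|_*^2\le\ell^2(1.097+0.097|y|)^2+\tfrac13(0.0796|y|+0.029)^2+\tfrac15(0.0253)^2 .
$$

The third term of Eq. (12) is at least $2d(v_*-|y|)-0.03\Delta|y|-0.056p_1y^2$. Also, $0.056p_1+0.0796^2/(3\mu)\le0.0413$ for $0\le p_1\le1/4$, by convexity in $p_1$. Hence

$$
F+1.05\ge0.0064-0.0301|y|+0.072y^2+2d(2.845-|y|)-\Delta(2.77+0.52|y|+0.022y^2).
$$

We may replace $\Delta$ by $\min(d,1/12)$. The right-hand side is then piecewise linear in $d$, so it suffices to take $d=0$, $1/12$, and $1/4$. The respective lower bounds are

$$
0.0064-0.0301|y|+0.072y^2,\qquad 0.249-0.241|y|+0.07y^2,\qquad 1.198-0.574|y|+0.07y^2 .
$$

Each has a negative discriminant and is therefore positive.

For $y\ge0$, the grouping by sign gives

$$
\frac{|w|_*^2}{\mu}\le\frac{(1.097\ell+0.046y)^2+(0.097\ell y+0.0203)^2}{\mu}
\le5.54\Delta+0.083y^2+(0.043y+0.09)^2 .
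$$

The third term of Eq. (12) is now at least $\Delta(v_*+y)(2-0.168y)\ge5.69\Delta-0.014y^2$. Thus $F+1.05\ge0.0063-0.0078y+0.014y^2>0$, which completes the proof of Eq. (11).

## III. LOCALIZED CONTROL IN NETWORKS

### A. Control on an arbitrary set of rotators

The linearization of Eq. (1) is $\ddot x+\delta\dot x+[P(t)+L]x=0$, where $P$ is the diagonal matrix of pulses and $L$ is the weighted Laplacian. Its time-reflected form is

$$
\mathcal F^\sigma=\sum_iF_i^\sigma[X_i]+2\sum_{i<j}\lambda_{ij}\sum_k(u_{i,k}-u_{j,k})(v_{i,k}-v_{j,k}).\tag{13}
$$

The following criterion holds for any even, bounded, $T$-periodic pulses.

**Instability criterion.** *Suppose there are a vector $\Phi$ of finite Fourier sums and a number $r>0$ such that $\mathcal F^0[\Phi+\Psi]\ge r$ for all $\Psi\in\mathcal V_z^N$. Then the linearized network has a real multiplier less than $-1$, and the equilibrium is unstable.*

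To prove it, restrict $\mathcal F^\sigma$ to the first $\Lambda$ odd harmonics, a space of dimension $2N\Lambda$. Let $n_+(\sigma)$ be the number of its positive eigenvalues. There are three steps.

(i) Suppose the network version of Eq. (2) has no nonzero antiperiodic solution for $\sigma$ in a compact interval. Then, for all large $\Lambda$, the eigenvalues are bounded away from zero on that interval, uniformly in $\Lambda$. In particular, $n_+$ is constant there.

Indeed, otherwise there are $\Lambda\to\infty$, $\sigma_\Lambda\to\sigma$, and functions $X_\Lambda$ of unit $L^2$ norm for which the projection of $\mathcal L_{\sigma_\Lambda}X_\Lambda$ onto the first $\Lambda$ harmonics tends to zero. This gives $\|\ddot X_\Lambda\|\le\text{const}\,(1+\|\dot X_\Lambda\|)$, while $\|\dot X_\Lambda\|^2\le\|\ddot X_\Lambda\|$. The $X_\Lambda$ are thus bounded in $H^2$. A subsequence converges in $H^1$ to an antiperiodic solution of unit norm, a contradiction.

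(ii) For large $\sigma$, Eqs. (3) and (13) show that $\mathcal F^\sigma$ is negative definite on the subspace $v=0$, independently of $\Lambda$. Hence $n_+\le N\Lambda$.

(iii) For small $\sigma>0$, consider $X=a\Phi+\Psi$. By homogeneity, and by continuity at $a=0$, one has $\mathcal F^0[X]\ge ra^2$. On $\mathcal V_z$ one has $\sum u_kv_k=0$ and $\sum ku_k^2\le\frac34\sum kv_k^2$. Since $\Phi$ has finitely many harmonics, Eq. (3) gives

$$
\mathcal F^\sigma[X]\ge(r-C_1\sigma)a^2+C_2\sigma\|\Psi\|^2\qquad(0<\sigma\le1)
$$

with positive constants $C_1$ and $C_2$. Also $\Phi\notin\mathcal V_z^N$, because $r>0$. Hence $n_+\ge N\Lambda+1$ for a small fixed $\sigma>0$ and all large $\Lambda$.

By (ii) and (iii), $n_+$ is not constant. By (i), an antiperiodic solution exists for some $\sigma>0$, which proves the criterion.

Now give $\Phi$ the same component $\phi$ at every node. Every difference $X_i-X_j$ then lies in $\mathcal V_z$, so the coupling term in Eq. (13) vanishes identically. Consequently, if $F_i\ge r_i$ on $\phi+\mathcal V_z$, then

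$$
\sum_{i=1}^Nr_i>0\quad\Longrightarrow\quad\text{instability for every choice of the }\lambda_{ij}.\tag{14}
$$

For $N\ge49M$, Eqs. (7) and (11) give $\sum_ir_i\ge0.02189(N-M)-1.05M>0$. This proves (B).

To prove (A), we first find a translate of $\mathcal V_0$ on which $F$ has a positive lower bound for $m=0$. Let $-e^{\sigma_0T}$, with $\sigma_0>0$, be the unstable multiplier of the isolated DKR, and let $X$ be the corresponding solution of Eq. (2). The product of the two multipliers is $e^{-\delta T}$, so no other $\sigma\ge0$ admits an antiperiodic solution.

The function $e^{(\sigma_0+\delta/2)t}X(t)$ and its time reflection are independent solutions of the same undamped Hill equation. Up to sign, the time average of their constant Wronskian is

$$
\mathcal W=\langle X(-t)[2\dot X+(2\sigma_0+\delta)X]\rangle=\partial_\sigma F^\sigma[X]\big|_{\sigma_0}\ne0 .
$$

For $\Psi\in\mathcal V_0$ and $\sigma\ge0$, Eqs. (3) and (6) give $F^\sigma[\Psi]\ge\gamma\langle\Psi^2\rangle$. Since $\mathcal L_{\sigma_0}X=0$, it follows that

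$$
F^\sigma[X+\Psi]\ge(\sigma-\sigma_0)\mathcal W-O\big((\sigma-\sigma_0)^2\big)
$$

uniformly in $\Psi$. The bound is positive at some $\sigma_1>0$ near $\sigma_0$, and positivity persists when the smooth function $X$ is replaced by a long partial Fourier sum. Thus $n_+(\sigma_1)>\Lambda$ for large $\Lambda$. Steps (i) and (ii) force $\sigma_1<\sigma_0$.

Step (i) on $[0,\sigma_1]$ now shows that the truncated $F$ has more than $\Lambda$ eigenvalues exceeding some $c>0$ independent of $\Lambda$. The span of their eigenvectors contains a unit vector $\phi$ that is $F$-orthogonal to the $\Lambda$-dimensional truncation of $\mathcal V_0$. On the truncated translate through $\phi$ one has $F\ge c$. By Eq. (6), the remaining $v_k$ lower $F$ by at most $1/[16\gamma(2\Lambda+1)]$. For large $\Lambda$ we conclude that $F\ge c/2$ on $\phi+\mathcal V_0$.

On this translate $u$ is fixed and finitely supported, and $\sum W_k^2\le\sum u_k^2$ because $0\le p\le1$. The hypothesis on $\delta$ says that $\gamma>1/16\ge\eta$. Equation (10) therefore gives $F\ge-C_3$ for all $m\in[0,1]$, with a constant $C_3>0$. Equation (14) proves (A) with $f=c/(c+2C_3)$.

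### B. Control on the peripheral rotators of a star

Let $N=48M$ and $\lambda=0.31$, and let $m=1$ on $M$ leaves. The hub and the other $n=47M-1\ge46$ leaves are uncontrolled. It suffices to show that all multipliers lie inside the unit circle. The monodromy matrix depends continuously on the pulses in the $L^1$ norm, so the conclusion then extends to shape parameters near 1.

Replace $\cos^2\nu t$ by $\frac12+2g\cos2\nu t$, with $0\le g\le1/4$. Let $\Pi$ project onto the uncontrolled nodes, and put $G=\Pi/2+L$. This matrix is positive definite, so the system is asymptotically stable at $g=0$. We shall show that no multiplier lies on the unit circle for $0<g\le1/4$. Since $L$ has the eigenvalues $0$, $\lambda$, and $N\lambda$,

$$
\operatorname{spec}G\subset[0,\,0.81]\cup[14.88,\,\infty).\tag{15}
$$

In this subsection $k$ runs over all odd integers. A multiplier on the unit circle gives, after complex conjugation if necessary, a nonzero solution $x=\sum_kc_ke^{\mathrm i\xi_kt}$ with $\xi_k=k\nu+\theta$ and $0\le\theta\le\nu$. Its coefficients decay rapidly and satisfy

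$$
(G+Q_k)c_k+g(b_{k-2}+b_{k+2})=0,\qquad b_k=\Pi c_k,\qquad Q_k=-\xi_k^2+\mathrm i\delta\xi_k .\tag{16}
$$

Let $h_k$ be the hub component of $c_k$, let $s_k$ be the mean over the $47M$ uncontrolled nodes, and put $\varepsilon_k=h_k-s_k$. Each control leaf has amplitude $\tau_kh_k$ and contributes $Z_kh_k$ to the hub's equation, where

$$
\tau_k=\frac{\lambda}{\lambda+Q_k},\qquad Z_k=\lambda(1-\tau_k).
$$

Multiplying Eq. (16) by $c_k^\dagger$ and taking imaginary parts gives $\delta\xi_k\|c_k\|^2=g(J_k-J_{k+2})$, with $J_k=\operatorname{Im}b_{k-2}^\dagger b_k$. Summing over either tail yields the Manley–Rowe relations

$$
gJ_1=\delta\sum_{k>0}\xi_k\|c_k\|^2=\delta\sum_{k>0}|\xi_{-k}|\,\|c_{-k}\|^2,\tag{17}
$$

and, because $g/\delta\le1.25$, the bounds

$$
|\xi_{\pm k}|\,\|c_{\pm k}\|\le1.25\,\|b_{\pm(k-2)}\|\qquad(k\ge1).\tag{18}
$$

The solution therefore vanishes if $b_{-1}=0$, or if $b_1=0$ and $\theta<\nu$. Equation (16) at $k=\pm3$, combined with Eq. (15) and with Eq. (18) at $k=5$, gives

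$$
\|c_{\pm3}\|\le\frac{0.25}{\xi_{\pm3}^2-0.95}\,\|b_{\pm1}\| .\tag{19}
$$

We distinguish three ranges of $\theta$.

#### 1. The range $0.3\le\theta\le\nu$

Put $\xi=\nu-\theta\le0.27$. In $c_{-1}^\dagger(G-\xi^2)c_{-1}$, the control leaves and their links contribute at least

$$
-\frac{M\lambda\xi^2}{\lambda-\xi^2}\,|h_{-1}|^2\ge-0.192M\left(|s_{-1}|^2+|\varepsilon_{-1}|^2\right).
$$

The other links contribute at least $47M\lambda|\varepsilon_{-1}|^2$, and $47M|s_{-1}|^2\le\|b_{-1}\|^2$. The whole expression is thus at least $(0.495-\xi^2)\|b_{-1}\|^2$. Equations (16), (18), and (19) then require

$$
0.495-\xi^2-\frac{0.3125}{2\nu-\xi}-\frac{0.0625}{(2\nu+\xi)^2-0.95}\le0 .
$$

The left-hand side is concave. It exceeds $0.03$ at $\xi=0$ and $0.001$ at $\xi=0.27$, so this range is excluded.

#### 2. The range $0<\theta<0.3$

Multiply Eq. (16) by $c_{-k}^\dagger$ and sum over all $k$. The sums containing $G$ and $g$ are real. The imaginary part, divided by $-2\theta$, is

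$$
\sum_{k>0}\left(2k\nu\operatorname{Im}c_{-k}^\dagger c_k-\delta\operatorname{Re}c_{-k}^\dagger c_k\right)=0 .\tag{20}
$$

Define $\alpha=\|b_1\|\|b_{-1}\|>0$, $\alpha'=M|\tau_1\tau_{-1}h_1h_{-1}|$, and $\alpha_k=\|c_k\|\|c_{-k}\|$, so that $\alpha_1\ge\alpha+\alpha'$. Equation (20) gives the first of the following bounds. Equation (17) and the Cauchy–Schwarz inequality give the second:

$$
\begin{aligned}
2\nu J_1&\le0.2\alpha+1.156\alpha'+1.141\sum_{k\ge3}k\alpha_k,\\
2\nu J_1&\ge8\nu\delta\sum_{k>0}\sqrt{k^2\nu^2-\theta^2}\;\alpha_k\ge0.44(\alpha+\alpha')+0.51\sum_{k\ge3}k\alpha_k .
\end{aligned}
$$

Hence

$$
0.24\alpha\le0.716\alpha'+0.631\sum_{k\ge3}k\alpha_k .\tag{21}
$$

By Eq. (19), $\|c_3\|\le0.128\|b_1\|$ and $\|c_{-3}\|\le0.243\|b_{-1}\|$. By Eq. (18), $5\alpha_5\le0.326\,(3\alpha_3)$, and each later term of the sum is at most $0.139$ times its predecessor. Thus $\sum_{k\ge3}k\alpha_k\le0.129\alpha$.

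To bound $\alpha'$ we use the hub's equation, which implies

$$
\left|\tfrac12+Q_k+n\lambda+MZ_k\right||h_k|\le\lambda\sqrt n\,\|b_k\|+\tfrac14\left(|h_{k-2}|+|h_{k+2}|\right).
$$

One has $\operatorname{Re}Z_1\ge\lambda$, because $\xi_1^2>\lambda$. At every real frequency one has $\operatorname{Re}Z\ge\lambda-\lambda^2/(2\delta\sqrt\lambda-\delta^2)>-0.216$. For $k=\pm1$ the first factor on the left is therefore at least $0.98n\lambda$.

Equation (18) gives $\|b_{-1}\|\le4.65\|b_1\|$ and $\|b_1\|\le2.2\|b_{-1}\|$. The ratios $R_\pm=\sqrt n\,|h_{\pm1}|/\|b_{\pm1}\|$ consequently obey

$$
R_+\le1.037+0.084R_-,\qquad R_-\le1.05+0.04R_+,
$$

whence $R_+\le1.13$ and $R_-\le1.096$. Finally, $|\tau|\le2.83$ at every frequency, and $|\tau_1|\le2.704$ because $\xi_1\ge\nu$. Since $M/n\le1/46$, we get $\alpha'\le0.207\alpha$. The right-hand side of Eq. (21) is then less than $0.231\alpha$, a contradiction.

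#### 3. The value $\theta=0$

The solution can now be taken real, so that $c_{-k}=\bar c_k$. Its projection onto the zero-sum vectors supported on the uncontrolled leaves is itself a solution, on which $G=0.81$. That projection vanishes, by Eq. (16) at $k=1$ and Eq. (19), since $|0.81+Q_1|>0.49>\frac14(1+0.128)$. The uncontrolled leaves therefore move together, and

$$
\|b_k\|^2=47M\left(|s_k|^2+|\varepsilon_k|^2/n\right).
$$

Define $A_k=\frac12+Q_k$ and $\rho_k=[A_kh_k+g(h_{k-2}+h_{k+2})]/(47M)$. The hub's equation and the mean of the uncontrolled equations read

$$
\rho_k+\lambda\varepsilon_k+\tfrac1{47}Z_kh_k=0,\qquad A_ks_k+g(s_{k-2}+s_{k+2})+\tfrac1{47}Z_kh_k=0 .
$$

With $Y_k=\lambda Z_k/(47\lambda+Z_k)=\lambda Q_k/(48Q_k+47\lambda)$, they yield the exact relations

$$
(A_k+Y_k)s_k+g(s_{k-2}+s_{k+2})=Y_k\rho_k/\lambda,\tag{22}
$$

$$
\lambda\varepsilon_k=-Y_ks_k-(1-Y_k/\lambda)\rho_k,\qquad
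n\rho_k=(A_k+\lambda)\varepsilon_k+g(\varepsilon_{k-2}+\varepsilon_{k+2}).\tag{23}
$$

The coefficients we need are:

| $k$ | $A_k$ | $Y_k$ |
|---|---|---|
| 1 | $0.1760921+0.1138258\,\mathrm i$ | $0.0094443+0.0166883\,\mathrm i$ |
| 3 | $-2.4151714+0.3414775\,\mathrm i$ | $0.0071963+0.0000965\,\mathrm i$ |
| 5 | $-7.5976984+0.5691291\,\mathrm i$ | $0.0067085+0.0000183\,\mathrm i$ |

Normalize by $\|b_1\|^2=47M$. Equation (19) gives $\|c_3\|\le0.128\|b_1\|$. The distance from $25\nu^2$ to the set (15) exceeds $6.78$, so the same argument gives $\|c_5\|\le0.0048\|b_1\|$. Equation (18) then gives $\|c_7\|\le0.0016\|b_1\|$. In particular,

$$
|s_1|\le1,\quad |s_3|\le0.128,\quad |s_7|\le0.0016,\quad |\varepsilon_5|\le0.0048\sqrt n,\quad |\varepsilon_7|\le0.0016\sqrt n .
$$

Since $|1-Y_k/\lambda|<1$ for $k=1,3$, Eq. (23) implies

$$
\begin{aligned}
|\varepsilon_1|&\le0.06186+|\rho_1|/\lambda,&\qquad |\rho_1|&\le(0.7493|\varepsilon_1|+0.25|\varepsilon_3|)/46,\\
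|\varepsilon_3|&\le0.003+|\rho_3|/\lambda,&\qquad |\rho_3|&\le(2.133|\varepsilon_3|+0.25|\varepsilon_1|)/46+0.00018 .
\end{aligned}
$$

Solving these inequalities, and then using Eq. (23) at $k=5$, we find

$$
|\varepsilon_1|\le0.0655,\quad |\varepsilon_3|\le0.0056,\quad |\rho_1|\le0.0011,\quad |\rho_3|\le0.0008,\quad |\rho_5|\le0.0053 .
$$

The normalization now gives $|s_1|\ge0.9999$.

Eliminate $s_5$ and $s_3$ from Eq. (22) by means of

$$
B_5=A_5+Y_5,\qquad B_3=A_3+Y_3-g^2/B_5,\qquad B_1=A_1+Y_1-g^2/B_3 .
$$

Since $|B_5|>7.6$ and $|B_3|>2.4$, the result is

$$
\begin{aligned}
|B_1s_1+g\bar s_1|&\le0.06186|\rho_1|+\frac{0.25}{2.4}\left[0.0233|\rho_3|+\frac{0.25}{7.6}\left(0.0217|\rho_5|+0.25|s_7|\right)\right]\\
&<7.2\times10^{-5}.
\end{aligned}\tag{24}
$$

At $g=1/4$, however,

$$
B_3=-2.399788+0.342188\,\mathrm i,\qquad B_1=0.211061+0.134154\,\mathrm i,\qquad |B_1|=0.250088 .
$$

Moreover, $|dB_1/dg|<0.21$, so $|B_1|-g$ decreases with $g$. The left-hand side of Eq. (24) is thus at least $(|B_1|-g)|s_1|>8.7\times10^{-5}$ for all $g\le1/4$. This contradiction excludes $\theta=0$ and proves (C).

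### C. Control on the central rotator of a star

Let only the hub be controlled, and now write $n=N-1$. The difference of two leaves obeys the linear equation with $p=\cos^2\nu t+\lambda$. By Eq. (8) and the instability criterion, it is unstable for $0\le\lambda\le0.0188$. We may therefore assume

$$
\kappa\equiv n\lambda>0.0188\,n .\tag{25}
$$

We apply the criterion with $z=0$. On the leaves take $u=u^\circ$. On the hub take the same vector, except that $u_1=1+\chi/\kappa$, with $\chi\ge0$ to be chosen. The coupling term in Eq. (13) becomes $(2\chi/n)\sum_j(v_{H,1}-v_{j,1})$. Minimizing over the leaves' variables gives

$$
\mathcal F^0\ge0.022n+1.097\chi-2.75\chi^2/n+F_H+2\chi v_{H,1}.\tag{26}
$$

First let $n\ge35$, so that $\kappa>0.658$, and let $m_H$ be arbitrary. Choose $\chi=\nu^2u_1-W_1$, which cancels the term linear in $v_1$ in Eq. (10). Explicitly,

$$
\chi=\kappa\,\frac{\nu^2-d-0.094E_{13}-0.003E_{15}}{\kappa-\nu^2+d}.
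$$

The bounds of Sec. II C give $0<\chi<0.64$ and $u_1\le0.658/(0.33409+d)<1.97$. It follows that

$$
1.097\chi-2.75\chi^2/n-\gamma u_1^2\ge-\gamma .
$$

It remains to estimate the harmonics $k\ge3$ in Eq. (10), where $(\gamma+\eta)\sum_{k\ge3}ku_k^2<0.005$. For $k=3$ one has $0\le W_3\le3\Delta u_1+0.048<0.45$, while $(9\nu^2+3\eta)u_3$ lies in $[0.274,\,0.2917]$. Their difference is at most $0.2917$ in modulus. For $k\ge5$ one has

$$
0\le W_k\le p_2u_1+p_1u_3+p_0u_5<0.354,\qquad
\sum_{k\ge5}W_k\le p_1(u_1+3u_3+6u_5)\le2.27p_1,
$$

so that $\sum_{k\ge5}W_k^2/k\le0.161p_1$. Completing the squares thus lowers $F_H$ by at most

$$
\frac{0.2917^2/3+0.0253^2/5+0.161p_1}{0.0513+p_1/4}<0.605\qquad(0\le p_1\le1/4).
$$

Equation (26) gives $\mathcal F^0\ge0.77-0.114-0.005-0.605>0$, so the equilibrium is unstable.

Next let $m_H=1$ and $n\ge23$, so that $\zeta\equiv1/\kappa\le2.3127$. Now $p=0$ on the hub, and Eq. (4) can be minimized exactly:

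$$
F_H+2\chi v_{H,1}\ge-\gamma u_1^2-(\chi-\nu^2u_1)^2/\gamma-0.224 .
$$

Equation (26) becomes $\mathcal F^0\ge-0.754+a_1\chi-a_2\chi^2$, with

$$
a_1=6.788-2C\zeta>0,\qquad a_2=8.905-2v_*\zeta+C\zeta^2>0 .
$$

The polynomial $a_1^2-3.02a_2$ decreases on $0\le\zeta\le2.3127$ and exceeds $0.1$ at the right endpoint. The choice $\chi=a_1/(2a_2)$ therefore gives $\mathcal F^0\ge0.001$. This completes the proof of (D).

## IV. DISCUSSION

We have shown that OD by local impulse control requires the sum of the single-node numbers $r_i$ in Eq. (14) to be nonpositive. These numbers do not depend on the nodes' degrees or couplings. Under the hypotheses of (A), controlling a vanishing fraction of the nodes cannot produce OD in a large network. This applies in particular to the hubs of a scale-free network, so the extension suggested in Ref. [3] fails as far as OD is concerned.

For $\delta=0.2$ and $T=5.52$, the largest network that $M$ nodes can stabilize satisfies

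$$
48M\le N_{\max}(M)\le49M-1,\qquad\text{and hence}\qquad N_{\max}(1)=48 .
$$

The existence of a finite cutoff, inferred in Ref. [3] from a fit for stars with $m=1-10^{-14}$, is thus proved for all networks and pulse widths. A star controlled at one leaf attains the best possible cutoff. With the control pulses switched off, the hub of a star reaches less than half that size.

A physical interpretation is that a control node acts as a tuned vibration absorber [16] for the subharmonic frequency $\nu$. An undriven node is tuned when the product of its degree and $\lambda$ is close to $\nu^2\approx0.32$. A leaf meets this condition at $\lambda=0.31$ for every $N$. The hub would need $\lambda\approx\nu^2/(N-1)$, which in a large star violates the condition (25) for the leaves to stay synchronized near rest.

These results concern the stability of the rest state. Statements (A), (B), and (D) exclude OD even locally, but they do not exclude regularization to periodic states, for which the ranking of the nodes may differ. Statement (C) requires very narrow or absent control pulses, and it does not exclude other attractors coexisting with the equilibrium. The size of the basin of OD, and the minimal control needed for periodic regularization, remain open.
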